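\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Lower bound of density by a two-point maximum principle]
{Lower bound of density for Lipschitz continuous isentropic flows by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Pan and Zhu proved that the density in a Lipschitz continuous solution of the p-system cannot decay faster than $(1+t)^{-1}$. We give a short proof of their theorem, valid for all $\gamma>1$ and with a sharp constant. The proof compares the Riemann invariants at two points and uses the fact that the sound speed is monotone in the density. It needs no approximation scheme, no Riccati equation and no uniqueness theorem.
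\end{abstract}

\maketitle

\section{Introduction}

We study one-dimensional isentropic gas flow in Lagrangian coordinates, governed by the p-system
\begin{equation}\label{ps}
\left\{
\begin{array}{l}
v_t-u_x=0,\\[2pt]
u_t+p(v)_x=0,\\[2pt]
v(x,0)=v_0(x),\quad u(x,0)=u_0(x).
\end{array}\right.
\end{equation}
Here $u$ is the velocity, $\rho>0$ is the density, $v=1/\rho$, and
\[
p(v)=Kv^{-\gamma},\qquad K>0,\quad \gamma>1 .
\]
The sound speed and the Riemann invariants are
\begin{equation}\label{sr}
c=\sqrt{-p'(v)},\qquad s=u-\phi,\qquad r=u+\phi,
\end{equation}
where $\phi=\int_1^v\sqrt{-p'(z)}\,dz$. Thus $\phi$ is an increasing function of $v$, and $c$ is a decreasing one. The forward wave is rarefactive where $s_x\ge0$ and compressive where $s_x<0$. The sign of $r_x$ plays the same role for the backward wave.

The characteristic speeds $\pm c$ merge at vacuum, so for large data it matters how fast $\rho$ can tend to zero. When two strong rarefaction waves meet, the density may decay like $(1+t)^{-1}$; see \cite[Section 82]{CF} and \cite{Jenssen}. Lin \cite{Lin} showed that rarefactive solutions do not decay faster. For smooth solutions containing compression and $1<\gamma<3$, Chen, Pan and Zhu \cite{CPZ1} found a lower bound of order $(1+t)^{-4/(3-\gamma)}$.

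Two later results are closest to this paper. In \cite{CPZ2}, the same authors reached the order $(1+t)^{-1}$ for Lipschitz continuous solutions with $1<\gamma<3$. They classify the wave interactions in a polygonal scheme and show that the least width of a rarefaction does not decrease. A convergence theorem and weak--strong uniqueness then carry the estimate over to the given solution.

Afterwards Chen \cite{Chen1} gave a much shorter proof for $C^1$ solutions with bounded data and any $\gamma>1$; see \cite{Chen2} for nonisentropic flow. He showed that a positive upper bound on $\max\{s_x,r_x\}$ persists in time, and observed that it controls $v_t=\frac12(s_x+r_x)$. His proof starts from Riccati equations for $s_x$ and $r_x$, which go back to Lax \cite{Lax}. It bounds their coefficient, finds the first time at which a derivative reaches the bound, and integrates a differential inequality along a characteristic. This uses the continuity of $s_x$ and $r_x$, which fails for Lipschitz solutions.

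We prove the theorem of \cite{CPZ2} in the following form.

\begin{theorem}\label{main}
Let $\gamma>1$ and $T>0$, and let $(u,v)$, with $v>0$, be a Lipschitz continuous weak solution of \eqref{ps} on $Q=\mathbb R\times[0,T]$. Let $L\ge0$ be such that $s_0=s(\cdot,0)$ and $r_0=r(\cdot,0)$ satisfy
\begin{equation}\label{data}
s_0(y)-s_0(x)\le L(y-x),\quad r_0(y)-r_0(x)\le L(y-x)\quad\text{for all }x\le y .
\end{equation}
Then
\begin{equation}\label{bound}
v(x,t)\le v_0(x)+Lt\qquad\text{for all }(x,t)\in Q .
\end{equation}
In particular, if $s_0$ and $r_0$ are Lipschitz continuous and $v_0$ is bounded, then $v(x,t)\le\sup v_0+Lt$, where $L>0$ is any common Lipschitz constant of $s_0$ and $r_0$.
\end{theorem}

We take from \cite{Chen1} the quantity to be estimated and the last step, $v_t=\frac12(s_x+r_x)$. Our contribution is the proof of the estimate, given in Lemma \ref{key}, which works with increments instead of derivatives. It rests on one observation: \emph{whichever of $s$ and $r$ has the larger increment between two points, the characteristic directions of its family at those points do not converge.} Slightly earlier, therefore, the same increment was present, to first order, over an interval that was no longer. So a violation of \eqref{data} cannot be created at a positive time. In this argument the equations are never differentiated, and no differential inequality for $s_x$ or $r_x$ has to be derived or integrated. It applies to Lipschitz solutions directly.

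Doubling the space variable in order to bound a gradient is a device of Kruzhkov \cite{Kruzhkov} for parabolic equations. See \cite{AC,KNV} for its use with moduli of continuity.

Section 2 shows that \eqref{bound} is sharp. Section 3 records two routine facts about Lipschitz solutions, and Section 4 contains the proof of Theorem \ref{main}. None of the cited results is used in the proofs.

\section{An exact solution attaining the bound}

For constants $L>0$ and $\bar v>0$, the uniform expansion
\[
u(x,t)=Lx,\qquad v(x,t)=\bar v+Lt
\]
is a Lipschitz continuous solution of \eqref{ps}. It has $s_0=Lx-\phi(\bar v)$ and $r_0=Lx+\phi(\bar v)$, and equality holds in both \eqref{data} and \eqref{bound}. Hence neither the order in $t$ nor the constant $L$ in Theorem \ref{main} can be improved.

\section{Riemann invariants of Lipschitz continuous solutions}

Let $(u,v)$ be as in Theorem \ref{main}. Since $v$ is positive and continuous, $p$, $c$, $s$ and $r$ are locally Lipschitz functions on $Q$, and the equations in \eqref{ps} hold almost everywhere. Set $\lambda_s=c$ and $\lambda_r=-c$. For $w\in\{s,r\}$, the chain rule gives
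\begin{equation}\label{transport}
w_t+\lambda_w w_x=(u_t+p_x)-\lambda_w(v_t-u_x)=0\qquad\text{a.e. in }Q .
\end{equation}
We first turn this into a statement that holds at every point.

\begin{lemma}\label{step}
Let $w\in\{s,r\}$ and $(x,t)\in Q$ with $t>0$. Then
\[
w\big(x-h\lambda_w(x,t),\,t-h\big)=w(x,t)+O(h^2)\qquad\text{as }h\downarrow0 .
\]
\end{lemma}

\begin{proof}
Put $\mu=\lambda_w(x,t)$ and $g(\xi,\tau)=w(\xi-\mu\tau,t-\tau)$. By \eqref{transport}, almost everywhere in the rectangle $|\xi-x|\le h$, $0\le\tau\le h$, we have $g_\tau=(\lambda_w-\mu)w_x=O(h)$, uniformly. By Fubini's theorem, $g(\xi,h)-g(\xi,0)=O(h^2)$ uniformly for almost every such $\xi$. By continuity, the same holds for $\xi=x$.
\end{proof}

Next we find compact sets that such backward steps do not leave.

\begin{lemma}\label{domain}
The strip $Q$ is an increasing union of compact sets $D_R$, $R\ge1$, with the following property: if $(x,t)\in D_R$ and $0\le h\le t$, then $\big(x\pm hc(x,t),\,t-h\big)\in D_R$.
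\end{lemma}

\begin{proof}
Since $p_x=-u_t$ is bounded on $Q$ and $p$ is bounded on $\{0\}\times[0,T]$, we have $p=O(1+|x|)$ on $Q$. Now $c$ is a constant multiple of $p^{(\gamma+1)/(2\gamma)}$, and this exponent is less than $1$. So $c\le C(1+|x|)$ on $Q$ for some $C>0$. The sets
\[
D_R=\big\{(x,t)\in Q:\ (1+|x|)e^{Ct}\le R\big\}
\]
have the required property, because $1+|x\pm hc(x,t)|\le(1+|x|)e^{Ch}$.
\end{proof}

\section{The lower bound on density}

The main step is to show that \eqref{data} persists in time.

\begin{lemma}\label{key}
For $w\in\{s,r\}$, $x\le y$ and $0\le t\le T$,
\[
w(y,t)-w(x,t)\le L(y-x).
\]
\end{lemma}

\begin{proof}
Suppose not. Then, for some small $\ve>0$ and some large $R$, the quantity
\[
F_w(x,y,t)=w(y,t)-w(x,t)-L(y-x)-\ve t
\]
has a positive maximum over all $w\in\{s,r\}$ and all $(x,t),(y,t)\in D_R$ with $x\le y$. Fix $w,x,y,t$ at which it is attained. Since the maximum is positive, we have $x<y$, and also $t>0$ by \eqref{data}. Write $\Delta f=f(y,t)-f(x,t)$.

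First we compare with the other invariant. By \eqref{sr}, $F_s-F_r=-2\Delta\phi$ at $(x,y,t)$. If $w=s$, maximality gives $\Delta\phi\le0$, so $\Delta v\le0$ and $\Delta c\ge0$. If $w=r$, it gives $\Delta\phi\ge0$, so $\Delta v\ge0$ and $\Delta c\le0$. In both cases
\begin{equation}\label{sign}
\Delta\lambda_w\ge0 .
\end{equation}

Next we compare with an earlier time. Put
\[
x_h=x-h\lambda_w(x,t),\qquad y_h=y-h\lambda_w(y,t).
\]
For small $h>0$ we have $x_h<y_h$, and the points $(x_h,t-h)$ and $(y_h,t-h)$ lie in $D_R$ by Lemma \ref{domain}. By Lemma \ref{step},
\[
F_w(x_h,y_h,t-h)-F_w(x,y,t)=h\,(L\,\Delta\lambda_w+\ve)+O(h^2).
\]
By \eqref{sign}, this is positive for small $h$, which contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{ps}, \eqref{sr} and Lemma \ref{key},
\[
v_t=u_x=\tfrac12(s_x+r_x)\le L\qquad\text{a.e. in }Q .
\]
Integration in $t$ gives \eqref{bound} for almost every $x$, and continuity gives it for every $x$.
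\end{proof}

We close with two extensions that need no new argument.

\begin{remark}
The formula $p=Kv^{-\gamma}$ was used only to bound $c$ in Lemma \ref{domain}. Elsewhere we needed only that $c$ is a positive, nonincreasing, locally Lipschitz function of $v$. So Theorem \ref{main} holds for every pressure $p\in C^2(0,\infty)$ with $p'<0$ and $p''\ge0$, provided that $c=O(1+|x|)$ on $Q$. This is the case, for instance, when the density is bounded above.
\end{remark}

\begin{remark}
In \eqref{data} and Lemma \ref{key}, one may replace $L(y-x)$ by $\omega(y-x)$, where $\omega:[0,\infty)\to[0,\infty)$ is any continuous nondecreasing function. Indeed, \eqref{sign} says that $y_h-x_h\le y-x$, so the backward step still increases $F_w$ by at least $\ve h+O(h^2)$. Thus every one-sided modulus of continuity shared by $s_0$ and $r_0$ is preserved.
\end{remark}

\end{document}
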